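\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Theorem \ref{theorem:main}}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\intOrder}{\preccurlyeq_{\mathrm{int}}}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\MinBas}{MinBas}

\title{Circuit Tails and Internally Perfect Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

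\begin{abstract}
In 2015 Dall introduced internally perfect matroids and showed that their internal orders are isomorphic to pure order ideals, which settles Stanley's $h$-vector conjecture for this class.
We give a short proof of this theorem from first principles.
The internally passive elements of a basis are those lying in a final segment of a circuit that is contained in the basis, and with this description the theorem comes down to one chain of inequalities.
The same description yields the converse, as well as a short proof of Dall's theorem on minors.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $\cM$ be an ordered matroid, that is, a matroid on a finite linearly ordered set~$E$.
An element $e$ of a basis $B$ is \defn{internally passive} if replacing it by some smaller element gives another basis, and \defn{internally active} otherwise.
Write $\IP(B)$ for the set of internally passive elements of $B$.
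The \defn{internal order} of Las Vergnas~\cite{lasVergnas} compares bases by the rule
\[
B \intOrder B' \quad\Longleftrightarrow\quad \IP(B)\subseteq \IP(B').
\]
(We do not adjoin an artificial top element.)

For an independent set $I$, let $\MinBas(I)$ be the lexicographically first basis containing $I$, and let $B_0:=\MinBas(\emptyset)$ be the \defn{initial basis}.
Following Dall~\cite{dall}, put
\begin{align*}
S(B)&:=\IP(B)-B_0,\\
T(B)&:=\IP(B)\cap B_0, \text{ and}\\
T(B;f)&:=T\big(\MinBas(T(B)\cup\{f\})\big) \text{ for } f\in S(B).
\end{align*}
The basis $B$ is \defn{internally perfect} if $T(B)$ is the disjoint union of the sets $T(B;f)$ with $f\in S(B)$.
When this holds for all bases, $\cM$ itself is called \defn{internally perfect}.
We usually omit the word ``internally''.

The interest of this class comes from a question about $h$-vectors.
Given a finite set~$F$, order $\bbN^F$ coordinatewise and write $|\bfa|$ for the coordinate sum of $\bfa\in\bbN^F$.
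An \defn{order ideal} is a finite, nonempty, downward closed subset of $\bbN^F$.
It is \defn{pure} if $|\bfa|$ is constant on its maximal elements.
Counting the elements of a pure order ideal according to coordinate sum produces a \defn{pure $\cO$-sequence}.

\begin{conjecture}[Stanley \cite{stanley}]
For every matroid, the $h$-vector of the complex of independent sets is a pure $\cO$-sequence.
\end{conjecture}

Known cases include cographic matroids (Merino~\cite{merino}), cotransversal matroids (Oh~\cite{ohCotransversal}) and matroids of rank at most four (Klee--Samper~\cite{kleeSamper}).
More recently, Corry et al.~\cite{corry} and Oh~\cite{ohRelaxed} have constructed pure order ideals from systems of cycles and of fundamental circuits by means of coparking functions.
Our subject is the main theorem of~\cite{dall}.

\begin{maintheorem}[Dall]
If $\cM$ is internally perfect, then there is a pure order ideal isomorphic to its internal order, and $\cM$ satisfies Stanley's Conjecture.
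\end{maintheorem}

This theorem is discussed in the later work of Samper~\cite{samper} and Heaton--Samper~\cite{heatonSamper}, but the only proof we know of is the original one.
That proof starts from Las Vergnas' theorem that the internal order, with a top adjoined, is a graded lattice, and from his formula for joins.
It shows that a perfect basis is uniquely a join of so-called principal bases, analyzes the bases below a perfect basis, and deduces that a perfect basis $B$ covers exactly $|S(B)|$ others \cite[Propositions 3.5--3.7]{dall}.
This count is then used to show that a certain map $\mu$ has a downward closed image.

We keep Dall's map $\mu$ but need none of these steps.
We observe that each coordinate of $\mu(B)$ is the length of a final segment of a fundamental circuit of $B_0$.
This lets us write down the order ideal in advance, in a form that is visibly downward closed, and the single line~\eqref{eq:count} shows that $\mu$ maps onto it.
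The proof uses no lattice structure, no cover relations and no induction, and it assumes no result about activities.

Several ingredients are not new, although we prove them all.
Lemma~\ref{lemma:partition} is classical; see Crapo~\cite{crapo} and Bj\"orner~\cite{bjorner}.
Proposition~\ref{proposition:parts} is an explicit form of Dall's description of principal bases \cite[Propositions 3.2 and 3.3]{dall}.
The exchange that gives purity is the one used in \cite[Corollary 2.4]{dall}, a result credited there to Las Vergnas.
The sets $\IP(B)$ were studied as a set system by Dawson~\cite{dawson}, and Gillespie~\cite{gillespie} describes their external counterparts through rooted circuits; Lemma~\ref{lemma:tails} is an elementary observation in the same spirit.

The plan of the paper is the following.
Section~\ref{section:preliminaries} contains two lemmas on passive elements, Section~\ref{section:perfect} restates perfection in terms of circuits, and Section~\ref{section:stanley} proves the theorem.
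Section~\ref{section:minors} is a supplement on which that proof does not depend.
There we prove the converse and recover the other structural theorem of~\cite{dall}, which concerns minors.

\section{Preliminaries: Passive Elements and Circuit Tails}
\label{section:preliminaries}

\subsection{Matroids}

Our terminology is that of~\cite{oxley}.
Throughout, $\cM$ is an ordered matroid of rank $r$ with closure operator $\cl$; loops and coloops are allowed.
We abbreviate $X\cup\{e\}$ and $X-\{e\}$ to $X+e$ and $X-e$.
If $B$ is a basis and $x\notin B$, then $C(B;x)$ denotes the unique circuit in $B+x$.
Recall that for $e\in B$,
\[
B-e+x \text{ is a basis}
\quad\Longleftrightarrow\quad e\in C(B;x)
\quad\Longleftrightarrow\quad x\notin\cl(B-e).
\]
The \defn{$h$-vector} $(h_0,\dots,h_r)$ of $\cM$ is defined by
\begin{equation}
\label{eq:h}
\sum_{i=0}^r h_it^i=\sum_{I \text{ independent}}t^{|I|}(1-t)^{r-|I|}.
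\end{equation}

\subsection{Passive Elements}

We begin with the standard partition of the independent sets into intervals.

\begin{lemma}
\label{lemma:partition}
If $I$ is independent, then $\MinBas(I)$ is the unique basis $B$ with $\IP(B)\subseteq I\subseteq B$.
In particular, a basis $B$ is determined by $\IP(B)$, and $h_i$ is the number of bases with $|\IP(B)|=i$.
\end{lemma}

\begin{proof}
A passive element of $\MinBas(I)$ outside $I$ could be exchanged to give a lexicographically earlier basis containing $I$, so there is none.
Suppose that two bases $B\ne B'$ both have the stated property, and let $e$ be the largest element of their symmetric difference, say $e\in B$.
By basis exchange, $B-e+x$ is a basis for some $x\in B'-B$.
As $x<e$, we get $e\in\IP(B)\subseteq I\subseteq B'$, a contradiction.
Finally, the sets $I$ with $\IP(B)\subseteq I\subseteq B$ together contribute $t^{|\IP(B)|}$ to~\eqref{eq:h}, by the binomial theorem.
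\end{proof}

For $X\subseteq E$ and $0\le k\le |X|$, let $X[k]$ be the set of the $k$ largest elements of $X$.
We call these sets the \defn{tails} of $X$.
A \defn{circuit tail} is a tail of a circuit of $\cM$.

\begin{lemma}
\label{lemma:tails}
For every basis $B$, the set $\IP(B)$ is the union of the circuit tails contained in $B$.
\end{lemma}

\begin{proof}
Let $L\subseteq B$ be a tail of a circuit $C$, and let $e\in L$.
Since $e$ lies in $\cl(C-e)$ but not in $\cl(B-e)$, some $x\in C-e$ lies outside $\cl(B-e)$.
Then $x\notin B$, and $B-e+x$ is a basis.
Moreover $x\in C-L$, so $x<e$ and $e$ is passive.

Conversely, let $B-e+x$ be a basis, where $e\in B$ and $x<e$.
The elements of $C(B;x)$ larger than $x$ form a circuit tail that lies in $B$ and contains $e$.
\end{proof}

\section{Internally Perfect Bases and Fundamental Circuits}
\label{section:perfect}

Put $F:=E-B_0$, and for $f\in F$ put $C_f:=C(B_0;f)$.
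Then
\begin{equation}
\label{eq:max}
f=\max C_f,
\end{equation}
since exchanging a larger element of $C_f$ for $f$ would give a basis preceding $B_0$.
Thus $\{f\}$ is a circuit tail, and Lemma~\ref{lemma:tails} shows that $S(B)=B-B_0$ for every basis $B$.
Define
\[
L_f(B):=\text{the longest tail of $C_f$ contained in $B$}.
\]
This set is nonempty exactly when $f\in S(B)$.

\begin{proposition}
\label{proposition:parts}
If $B$ is a basis and $f\in S(B)$, then $T(B;f)+f=L_f(B)$.
Hence $B$ is perfect if and only if
\begin{equation}
\label{eq:perfect}
\IP(B)=\bigsqcup_{f\in F}L_f(B).
\end{equation}
\end{proposition}

\begin{proof}
Let $B':=\MinBas(T(B)+f)$.
Lemma~\ref{lemma:partition} gives $\IP(B')\subseteq T(B)+f\subseteq B$.
Therefore $B'-B_0=S(B')=\{f\}$, so that $\IP(B')=T(B;f)+f$ and $B'=B_0-x+f$ for some $x\in B_0$.
We must show that $\IP(B')=L_f(B)$.

By Lemma~\ref{lemma:tails} we have $L_f(B)\subseteq\IP(B)\cap(B_0+f)=T(B)+f\subseteq B'$.
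The same lemma, applied to $B'$, gives $L_f(B)\subseteq\IP(B')$.

Now let $e\in\IP(B')$, and let $y$ be the smallest element of $E$ outside $\cl(B'-e)$.
Then $y<e$ because $e$ is passive, and so $y\notin B'$.
Also $y$ is not spanned by smaller elements, so $y\in B_0$ by~\eqref{eq:max}.
Thus $y=x$.
It follows that $B'-e+x=(B_0+f)-e$ is a basis, which forces $e\in C_f$.
So $e$ belongs to the tail $\{z\in C_f: z>x\}$.
This tail lies in $B'$, hence in $\IP(B')\subseteq B$, and therefore $e\in L_f(B)$.

The last assertion follows because $\IP(B)=S(B)\sqcup T(B)$.
\end{proof}

\section{Circuit Tails and Stanley's Conjecture}
\label{section:stanley}

For $\bfa\in\bbN^F$ with $a_f\le|C_f|$ for all $f$, write $U(\bfa):=\bigcup_{f\in F}C_f[a_f]$.
Among these vectors, consider
\[
\cO:=\{\bfa : U(\bfa)\text{ is independent}\}.
\]
Since subsets of independent sets are independent, $\cO$ is an order ideal.
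To a basis $B$ assign the vector
\[
\mu(B):=\big(|L_f(B)|\big)_{f\in F}.
\]
By the definition of $L_f(B)$,
\begin{equation}
\label{eq:adjoint}
U(\bfa)\subseteq B\quad\Longleftrightarrow\quad \bfa\le\mu(B).
\end{equation}
In particular $\mu(B)\in\cO$.

\begin{theorem}
\label{theorem:main}
Let $\cM$ be internally perfect.
Then $\mu$ is an isomorphism from the internal order of $\cM$ onto $\cO$.
The order ideal $\cO$ is pure and has $h_i$ elements of coordinate sum $i$, so $\cM$ satisfies Stanley's Conjecture.
\end{theorem}

\begin{proof}
By~\eqref{eq:perfect}, every basis $B$ satisfies $U(\mu(B))=\IP(B)$ and $|\mu(B)|=|\IP(B)|$.
The first equality and Lemma~\ref{lemma:partition} show that $\mu$ is injective.
Given $\bfa\in\cO$, take $B:=\MinBas(U(\bfa))$.
Then $\bfa\le\mu(B)$ by~\eqref{eq:adjoint}, and $\IP(B)\subseteq U(\bfa)$ by Lemma~\ref{lemma:partition}.
Hence
\begin{equation}
\label{eq:count}
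|\bfa|\le|\mu(B)|=|\IP(B)|\le|U(\bfa)|\le|\bfa|,
\end{equation}
which forces $\bfa=\mu(B)$.
So $\mu$ is a bijection onto $\cO$, and by Lemma~\ref{lemma:partition} exactly $h_i$ elements of $\cO$ have coordinate sum $i$.
It is an isomorphism of posets, because $U(\mu(B))=\IP(B)$ and~\eqref{eq:adjoint} give
\begin{equation}
\label{eq:order}
\mu(B)\le\mu(B')
\ \Rightarrow\ \IP(B)\subseteq\IP(B')
\ \Rightarrow\ \IP(B)\subseteq B'
\ \Rightarrow\ \mu(B)\le\mu(B').
\end{equation}

It remains to check purity.
If $B$ has an active element $e$ that is not a coloop, then $B-e$ lies in a basis $B'\neq B$.
As $\IP(B)\subseteq B'$, the basis $B$ is not maximal, by~\eqref{eq:order}.
Coloops, on the other hand, are active in every basis.
So every maximal element of $\cO$ has coordinate sum $r-c$, where $c$ is the number of coloops.
\end{proof}

\begin{example}
Label the edges of $K_4$ minus an edge so that its circuits are $124$, $135$ and $2345$.
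Then $B_0=123$, $C_4=124$ and $C_5=135$.
The independent tails of $C_4$ are $\emptyset,4,24$, and they are disjoint from the independent tails $\emptyset,5,35$ of $C_5$.
The nonempty independent tails $5$, $45$ and $345$ of the third circuit are unions of these.
By Lemma~\ref{lemma:tails}, condition~\eqref{eq:perfect} holds for every basis, so the matroid is perfect.
Here $\cO=\{0,1,2\}^2-\{(2,2)\}$, where $(2,2)$ is excluded because $U(2,2)=2345$ is a circuit.
The $h$-vector is therefore $(1,2,3,2)$. \qed
\end{example}

\section{The Converse and Minors of Perfect Matroids}
\label{section:minors}

Let $\cM$ again be any ordered matroid, and call a set \defn{passive} if it equals $\IP(B)$ for some basis $B$.
By Lemma~\ref{lemma:tails}, a passive set is an independent union of circuit tails.
Conversely, every such union $I$ equals $\IP(\MinBas(I))$, by Lemmas~\ref{lemma:partition} and~\ref{lemma:tails}.

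For a basis $B$, let $\cQ(B)$ be the family of passive subsets of $B$, ordered by inclusion.
By what was just said, $\cQ(B)$ is closed under unions, has least member $\emptyset$, and has greatest member $\IP(B)$.
In particular it is isomorphic to the interval $[B_0,B]$ of the internal order.

\begin{proposition}
\label{proposition:converse}
The following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\cM$ is internally perfect;
\item the internal order of $\cM$ is isomorphic to an order ideal in some $\bbN^k$;
\item for every basis $B$, the poset $\cQ(B)$ is isomorphic to a product of chains.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{theorem:main} shows that (i) implies (ii), and (ii) clearly implies (iii).
Assume (iii) and fix $B$.
A nonempty passive set comes from a basis other than $B_0$ and so meets $F$.
Hence the atoms of $\cQ(B)$ are the sets $\{f\}$ with $f\in S(B)$, and these index the nontrivial factors of the product.

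The coordinate axis belonging to $f$ consists of the members of $\cQ(B)$ containing no atom other than $\{f\}$, that is, of the passive subsets of $T(B)+f$.
All of these lie in $\IP(\MinBas(T(B)+f))$, which equals $L_f(B)$ by Proposition~\ref{proposition:parts}, and all tails of $L_f(B)$ are among them.
So this axis has top $L_f(B)$ and length $|L_f(B)|$.

The top of the product is the join of the tops of the axes, so $\IP(B)=\bigcup_f L_f(B)$.
The product also contains a chain of length $\sum_f|L_f(B)|$, so this sum is at most $|\IP(B)|$.
Thus the union is disjoint, and~\eqref{eq:perfect} holds.
\end{proof}

Condition (iii) makes no reference to the fundamental circuits of $B_0$.
This allows us to contract an element without tracking how the initial basis changes.

\begin{theorem}[{Dall \cite[Theorem 4.1]{dall}}]
Let $\cM$ be internally perfect and let $X,Y\subseteq E$ be disjoint.
If $Y\cap B_0$ consists of coloops, then $\cM/X\setminus Y$ is internally perfect in the induced order.
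\end{theorem}

\begin{proof}
First let $\cM'$ be obtained by deleting a subset of $F$.
This changes neither $B_0$ nor the circuits $C_f$ of the remaining $f\in F$.
For a basis $B$ of $\cM'$ we have
\[
\bigcup_{f\in B-B_0}L_f(B)\subseteq\IP_{\cM'}(B)\subseteq\IP_{\cM}(B)=\bigsqcup_{f\in B-B_0}L_f(B),
\]
so $\cM'$ is perfect.
We may therefore begin by deleting $Y-B_0$.
Deleting a coloop is the same as contracting it, and contracting a loop is a deletion of the kind just treated.
It thus suffices to show that $\cM/e$ is perfect when $e$ is not a loop.

The bases of $\cM/e$ are the sets $B-e$, where $B$ is a basis of $\cM$ containing $e$.
The definition of passivity gives $\IP_{\cM/e}(B-e)=\IP_{\cM}(B)-e$.
It follows that
\[
\cQ_{\cM/e}(B-e)=\{P-e: P\in\cQ_{\cM}(B)\}.
\]
Indeed, if $\IP_{\cM}(B')-e\subseteq B-e$, then $\IP_{\cM}(B')\in\cQ_{\cM}(B)$.
Conversely, if $P\in\cQ_{\cM}(B)$, then the basis $B':=\MinBas(P+e)$ satisfies $P\subseteq\IP_{\cM}(B')\subseteq P+e$.

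By Theorem~\ref{theorem:main}, the members of $\cQ_{\cM}(B)$ are the sets $U(\bfa)$ with $\bfa\le\mu(B)$.
These are the unions of one tail from each of the disjoint sets $L_f(B)$.
Hence the members of $\cQ_{\cM/e}(B-e)$ are the unions of one tail from each of the disjoint sets $L_f(B)-e$.
They form a product of chains, and Proposition~\ref{proposition:converse} completes the proof.
\end{proof}

\end{document}
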